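\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{One Goal, One Clock: Markov Strategies in Countable Decision Processes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Random walks and Markov chains}
\keywords{Markov decision processes, gambling theory, B\"uchi objectives, Markov strategies}

\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
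\newcommand{\subp}[1]{\subparagraph*{#1.}}

\begin{document}
\maketitle

\begin{abstract}
We determine when a clock is all the memory that a gambler needs.

We consider Markov decision processes with countably many states, in which a goal set must be visited infinitely often.
Hill asked in 1979 whether there are always $\epsilon$-optimal Markov strategies, i.e., strategies that depend only on the current state and round.
Kiefer, Mayr, Shirmohammadi, and Totzke gave a counterexample with infinitely many goal states, and proved that one additional bit of memory always suffices.
They left open the case of one, or finitely many, goal states.

We settle that case: pure Markov strategies suffice.
The bit serves to switch between two ways of playing.
As in the statewise mixtures of Asadi, Brice, and Henzinger, we make that choice in advance, state by state.

More generally, Markov strategies suffice for every bounded Borel payoff that depends only on which states recur and on whether infinitely many states are visited.
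As an application, we obtain a dichotomy for the limsup payoff of Dubins and Savage: a bounded utility on a countable set admits $\epsilon$-optimal Markov strategies in every process on that set if and only if it converges at infinity.
For a goal set, this means being finite or cofinite.
\end{abstract}

\subp{AI disclosure}
This paper, including its proofs, was written by an AI system.

\section{Introduction}\label{sec:intro}

A controller that acts in a random environment may base its decisions on everything it has seen.
A basic question, in gambling theory and in verification alike, is how much of that information it can forget.
\emph{Markov strategies} forget everything except the current state and the number of rounds played.
They can reproduce the law of the state at each single round~\cite{DS66}, and so they are sufficient for discounted and finite-horizon rewards.
That argument says nothing about the events that happen infinitely often along one play.

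\subp{The model}
We work with \emph{Markov decision processes} (MDPs) with countably many states.
At each round, a \emph{gambler} chooses an action, which determines the law of the next state.
We consider three classes of payoffs:
\begin{itemize}
  \item \emph{B\"uchi objectives}, where she wins if a set $G$ of \emph{goal states} is visited infinitely often;
  \item \emph{limsup payoffs}, the classical payoffs of gambling theory~\cite{DS65}, where each state has a utility and she receives the limit superior of the utilities seen;
  \item \emph{limit payoffs}, which depend only on the set of states visited infinitely often, and on whether infinitely many distinct states are visited.
\end{itemize}
Optimal strategies need not exist, so we look for $\epsilon$-optimal ones.

\subp{Hill's question}
Hill proved that $\epsilon$-optimal Markov strategies exist for these payoffs when the state space is finite, even with infinitely many actions~\cite{Hill79}.
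He asked whether Markov strategies remain sufficient for countable state spaces, and later repeated the question for B\"uchi objectives~\cite[Section~5, Q1]{Hill99}.
Kiefer, Mayr, Shirmohammadi, and Totzke answered it negatively, and showed that a clock and one bit of memory are always enough~\cite{KMST19,KMST26}.

Their counterexample is acyclic, and therefore needs infinitely many goal states.
The most basic version of the question has remained open:
\begin{quote}
  In a countable MDP with one goal state, or finitely many, are there always $\epsilon$-optimal Markov strategies for the B\"uchi objective?
\end{quote}
It is the only open entry in the table of memory requirements for B\"uchi objectives in~\cite[Section~3]{KMSTgames}.

\subp{An example}
Consider the MDP of \Cref{fig:example}, with initial state $s$, goal $g$, a sink $\bot$, and one action for each integer $k \geq 1$.
The value is $1$, but every memoryless strategy wins with probability $0$.
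The gambler must become more and more careful.
With a clock, she can play in phases of fixed length and increasing accuracy.
In each phase, she then needs to visit $g$ before the deadline, and to be alive when the deadline comes.

\begin{figure}[h]
  \centering
  \begin{tabular}{c|c|c|c|}
     & to $s$ & to $g$ & to $\bot$ \\ \hline
    from $s$ & $1-4^{-k}$ & $4^{-k}(1-2^{-k})$ & $8^{-k}$ \\ \hline
    from $g$ & $0$ & $1-2^{-k}$ & $2^{-k}$ \\ \hline
  \end{tabular}
  \caption{The transition probabilities of action $k$}
  \label{fig:example}
\end{figure}

Playing a large $k$ everywhere does not achieve this.
The arrival in $g$ is spread over about $4^k$ rounds, while a play survives there for about $2^k$ rounds.
Whatever the deadline, the probability of being in $g$ at that time is at most $2^{-k}$: early plays die while the gambler waits for late ones.
A bit of memory solves the problem, by recording that $g$ has been seen and that it is time to be more careful.

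In this example, she can also play $k$ in $s$ and $3k$ in $g$, with deadline $k4^k$.
This works because the plays that have reached $g$ never return to $s$.
Suppose instead that, after surviving a round in $g$, the play returns to $s$ with probability $1/2$.
Then playing $k$ everywhere becomes harmless.
Early plays are now delayed in $s$ like late ones, and take only $O(k)$ risky steps, in expectation, before the deadline $k4^k$.

\subp{Trading memory for a statewise choice}
We turn these two observations into a proof by combining two strategies state by state, as do Asadi, Brice, and Henzinger~\cite{ABH26}.
They study strategies that guarantee strictly more than the value of a concurrent game.
Such strategies need infinite memory in behavioural form, but in the games they treat, a \emph{statewise mixture} of two memoryless strategies is enough: a coin tossed in advance for each state decides which of the two is followed there.
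One of the two strategies \emph{covers} the other, in the sense that it can produce every history of the mixture, and a ranking of the states singles out a good outcome of the coins.

Our argument for removing the bit has a similar shape.
It uses one deterministic choice per state rather than coins, and a quantitative form of covering rather than an inclusion of supports.

\subsection{Contribution and technical overview}

We answer the open question positively.
We also find the exact frontier of Hill's question: for a given goal set, Markov strategies suffice in all MDPs if and only if that set is finite or cofinite (\Cref{cor:buchi}).

\subp{A single goal (\Cref{sec:single})}
We take a memoryless strategy $p$ that is likely to reach the goal through a finite set $K$, and then a far more accurate memoryless strategy $q$ that cycles from the goal back to it.
We rank the states of $K$ by the probability that a cycle of $q$ visits them.
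Some rank is unused, and this gap splits $K$ into frequent states and much rarer ones.
The gambler follows $p$ in the rare states, and $q$ everywhere else (\Cref{lm:selection}).

A late play then quickly enters a frequent state.
From there it is covered, since the cycles visit that state too.
However long it takes to reach the goal, a cycling play is delayed just as long before it has run a significant risk.
This yields a deadline that suits both (\Cref{lm:deadline}), and a sequence of such phases proves the result (\Cref{thm:single}).

\subp{Limit payoffs (\Cref{sec:limit})}
With several goals, the cycles around one goal may be much slower than those around another.
We separate the long-run behaviours of a good strategy into finitely many disjoint regions, and give each region its own schedule of phases.
This gives $\epsilon$-optimal pure Markov strategies for all limit payoffs (\Cref{thm:limit}).

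\subp{Limsup payoffs (\Cref{sec:limsup})}
When the utility converges at infinity, its limsup is a limit payoff.
We show that a single pure Markov strategy is then $\epsilon$-optimal from every state and every round.
For every other bounded utility, the counterexample of~\cite{KMST19} can be embedded (\Cref{thm:limsup}).

\subp{Scope of these results}
The clock cannot be removed, as our example shows.
The results do not extend to two players either: in countable turn-based stochastic games, Markov strategies fail already with one goal state~\cite{KMSTgames}.
We do not treat uncountable state spaces.

\subsection{Related works}

Limsup payoffs go back to Dubins and Savage~\cite{DS65}.
Besides finite state spaces, Hill's results cover B\"uchi objectives when only finitely many states offer a choice~\cite[Proposition~5.1]{Hill79}.
We place no restriction on the choices.
Hill and Pestien proved that Markov strategies suffice on countable state spaces for another class of payoffs, which includes the liminf~\cite{HP87}.
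For limsup payoffs, Sudderth showed that if optimal strategies exist from all states, then optimal Markov strategies do~\cite{Sud20}.

The closest results are those of Kiefer, Mayr, Shirmohammadi, and Totzke.
Their bound of a clock and one bit~\cite{KMST19} was, to our knowledge, the best one known even for a single goal.
It has been extended to parity objectives~\cite{KMST20} and to concurrent B\"uchi games~\cite{KMSTgames}; Mayr and Munday study related limsup and liminf objectives~\cite{MM22}.
Playing in phases of increasing accuracy is standard in that line of work.
We use as black boxes their counterexample, their theorem on transience~\cite{KMST21}, and Ornstein's theorem on reachability~\cite{Orn69}.

The notion of a statewise mixture comes from~\cite{ABH26}, which also contains a covering argument, and whose ranks are taken from Cristau, David, and Horn~\cite{CDH10}.
Our sustainable sets are a limit version of the end components of finite MDPs~\cite{dA97}.

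\section{Definitions}\label{sec:defs}

\subsection{Decision processes}

We write $\Dist(X)$ for the set of probability distributions on a countable set $X$.
For $\nu \in \Dist(X)$ and a bounded $w: X \to \RR$, we abbreviate $\sum_x \nu(x) w(x)$ as $w(\nu)$.

\begin{definition}[MDP]
  An \emph{MDP} consists of a countable set $S$ of \emph{states}, a countable set $A$ of \emph{actions}, both nonempty, and a \emph{transition function} $\delta: S \times A \to \Dist(S)$.
\end{definition}

A \emph{play} is a sequence of states $X_0 X_1 \cdots \in S^\omega$.
An \emph{event} is a Borel set of plays, and a \emph{payoff} is a bounded Borel function $\mu: S^\omega \to \RR$.
We identify an event with its indicator function.
A play is \emph{transient} if it visits each state only finitely often.

\subsection{Strategies}

\begin{definition}[Strategies]
  A \emph{strategy} maps each history $s_0 a_0 s_1 \cdots s_n$ to a distribution on $A$.
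  It is \emph{pure} if it never randomises, \emph{Markov} if it depends only on $(s_n, n)$, and \emph{memoryless} if it depends only on $s_n$.
  A pure memoryless strategy is called \emph{positional}.
\end{definition}

\begin{definition}[Statewise mixture, after~\cite{ABH26}]
  The \emph{statewise mixture} of two positional strategies $p$ and $q$ draws, once for each state $s$, which of $p(s)$ and $q(s)$ is played at all visits to $s$.
  Its \emph{outcomes} are the positional strategies $\rho$ with $\rho(s) \in \{p(s), q(s)\}$ for all $s$.
\end{definition}

A strategy $\sigma$ and an initial state or distribution $\nu$ induce a probability measure $\prob^\sigma_\nu$, with expectation $\expec^\sigma_\nu$.
We omit the indices when they are clear.
The $\sigma$-algebra generated by the history up to round $n$ is written $\Fc_n$.

\subsection{Value}

The \emph{value} of a payoff $\mu$ at a state $s$ is $\val_\mu(s) = \sup_\sigma \expec^\sigma_s(\mu)$.
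A strategy $\sigma$ is \emph{$\epsilon$-optimal} from $\nu$ if $\expec^\sigma_\nu(\mu) \geq \val_\mu(\nu) - \epsilon$.

Let $Y \subseteq D \subseteq S$.
A play \emph{reaches $Y$ within $D$} if, for some $n \geq 0$, we have $X_n \in Y$ and $X_0, \dots, X_n \in D$.
We write $\reach_D(s, Y)$ for the value of that event at $s$, and drop the braces around singletons.
We write $s \to_D t$ if reaching $t$ within $D$ \emph{at a round $n \geq 1$} has value $1$ at $s$.
By concatenating strategies, we have $\reach_D(s, t') \geq \reach_D(s, t) \cdot \reach_D(t, t')$.

A bounded function $w: S \to \RR$ is \emph{excessive} if $w(s) \geq w(\delta(s,a))$ for all $s$ and $a$.
Under every strategy, the sequence $w(X_n)$ is then a bounded supermartingale, and converges almost surely.
Each function $\reach_S(\cdot, g)$ is excessive.

Suppose that $\mu$ is unchanged by removing a prefix of the play, and let $v = \val_\mu$.
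Then $v(s) = \sup_a v(\delta(s,a))$, so $v$ is excessive.
Moreover, we have $\expec(\mu \mid \Fc_n) \leq v(X_n)$.
By L\'evy's zero-one law, the limit $V = \lim_n v(X_n)$ thus satisfies, under every strategy:
\begin{equation}\label{eq:V}
  \mu \leq V \text{ almost surely}, \qquad \expec_\nu(V) \leq v(\nu).
\end{equation}
The following is another standard consequence of that law.

\begin{lemma}\label{lm:zeroone}
  Let $B$ be an event.
  Under every strategy, almost every play that has all but finitely many suffixes in $B$ satisfies $\val_B(X_n) \to 1$.
  In particular, the states that it visits infinitely often satisfy $\val_B(s) = 1$.
\end{lemma}

\begin{proof}
  Let $B_k$ be the event that all suffixes starting at a round $n \geq k$ lie in $B$.
  For $n \geq k$, we have $\val_B(X_n) \geq \prob(B_k \mid \Fc_n)$, and the latter tends to $1$ almost surely on $B_k$.
\end{proof}

\subsection{Known results}

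\begin{theorem}[{\cite{Orn69}, \cite[Theorem~8]{KMST21}}]\label{thm:positional}
  Let $Y \subseteq D \subseteq S$ and $\epsilon > 0$.
  For each of the following two events, some positional strategy is $\epsilon$-optimal from every state:
  reaching $Y$ within $D$; being transient and staying in $D$ forever.
\end{theorem}

The cited statements have $D = S$.
The general case follows by making the states outside $D$ absorbing.
In~\cite{KMST21}, states are either controlled or random.
Inserting a random state $(s,a)$ after each choice translates our model into theirs, and preserves transience and positional strategies.

\begin{theorem}[\cite{KMST19,KMST26}]\label{thm:counter}
  There exist an MDP, a goal set, and a state $s_0$ such that the B\"uchi objective has value $1$ at $s_0$, but has probability $0$ from $s_0$ under every Markov strategy, pure or not.
\end{theorem}

\section{A Single Goal}\label{sec:single}

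This section solves the case of one goal state $g$.
For later use, the lemmas involve two more parameters: a set $D \ni g$ in which the play must stay, and a set $H$ that it must visit.
On a first reading, one can take $D = S$ and $H = \{g\}$.

\subsection{Cycles and renewable triples}

A \emph{cycle} (at $g$, in $D$) is a sequence $s_0 \cdots s_n$ of states of $D$, of \emph{length} $n \geq 1$, with $s_0 = s_n = g$ and with no other occurrence of $g$.
For a positional strategy $q$, we define:
\begin{align*}
  \fail(q) &= \prob^q_g(\text{the play does not begin with a cycle}),\\
  \hit_q(H) &= \prob^q_g(\text{the play begins with a cycle that visits } H).
\end{align*}
By the strong Markov property, a play from $g$ under $q$ can be generated from an infinite sequence of independent and identically distributed \emph{trials}.
Each trial is either a cycle or a \emph{failure}, and the play begins with the cycles that precede the first failure.
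We give failures the length $\infty$.

\begin{definition}[Renewable triple]
  The triple $(g, D, H)$ is \emph{renewable} if, for every $\kappa > 0$, some positional strategy $q$ satisfies $\fail(q) < \kappa \cdot \hit_q(H)$.
\end{definition}

\begin{lemma}\label{lm:renewable}
  If $g \to_D g$, then $(g, D, \{g\})$ is renewable.
\end{lemma}

\begin{proof}
  Let $\kappa > 0$, and let $a$ be an action with $\reach_D(\delta(g,a), g) > 1 - \kappa$.
  By \Cref{thm:positional}, some positional $q$ is $\kappa$-optimal from every state for reaching $g$ within $D$.
  This does not depend on $q(g)$, so we can set $q(g) = a$.
  Then $\fail(q) < 2\kappa$ and $\hit_q(g) > 1 - 2\kappa$, and $\kappa$ is arbitrary.
\end{proof}

\subsection{Choosing an outcome of the mixture}

The next lemma combines a given strategy $p$ with a cycling strategy.
At each state of a given finite set, either $p$ is kept, or a visit by a cycle is much more likely than a failure.

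\begin{lemma}\label{lm:selection}
  Let $(g, D, H)$ be renewable, let $p$ be positional, let $K \ni g$ be a set of $m < \infty$ states, and let $0 < \gamma \leq 1/(2m)$.
  There exist a positional strategy $\rho$, a set $R$ with $g \in R \subseteq K$, and a number $\theta \in (0,1]$ such that:
  \begin{enumerate}
    \item\label{it:agree} $\rho(s) = p(s)$ for every $s \in K \setminus R$;
    \item\label{it:cover} $\hit_\rho(H) \geq \theta/2$, and $\hit_\rho(r) \geq \theta/2$ for every $r \in R$;
    \item\label{it:fail} $\fail(\rho) \leq (m+1)\gamma\theta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a positional $q$ with $\fail(q) < \gamma^{m+1} h$, where $h = \hit_q(H)$.
  In particular, we have $h > 0$.
  The \emph{rank} of a state $s \in K$ is the least integer $i \geq 0$ with $\hit_q(s) \geq \gamma^i h$, or $\infty$ if there is none.
  Every cycle visits $g$, so $g$ has rank $0$.

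  Since $K$ has $m$ states, there is a $j \in \{0, \dots, m\}$ such that no state has rank $j+1$.
  Let $\theta = \gamma^j h$, and let $R$ be the set of states of rank at most $j$.
  Then:
  \[
    \hit_q(r) \geq \theta \text{ for } r \in R,
    \qquad
    \hit_q(s) < \gamma\theta \text{ for } s \in K \setminus R,
    \qquad
    \fail(q) < \gamma\theta.
  \]
  Let $\rho$ be the outcome of the statewise mixture of $p$ and $q$ that selects $p$ on $K \setminus R$ and $q$ elsewhere.
  Item~\ref{it:agree} holds by definition.

  A cycle that avoids $K \setminus R$ has the same probability under $\rho$ and under $q$.
  The other cycles have total probability at most $m\gamma\theta \leq \theta/2$ under $q$.
  Passing from $q$ to $\rho$ thus decreases each quantity $\hit$ by at most $\theta/2$, and increases $\fail$ by at most $m\gamma\theta$.
  Since $h \geq \theta$, Items~\ref{it:cover} and~\ref{it:fail} follow.
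\end{proof}

\subsection{A common deadline}

The following lemma constructs one phase, and is the main step of the paper.
We have no bound on the time that $\rho$ takes to reach the goal.
We therefore define the deadline from the lengths of its own cycles.

\begin{lemma}\label{lm:deadline}
  Let $(g, D, H)$ be renewable, let $D' \supseteq D$, let $\nu \in \Dist(S)$, and let $\eta > 0$.
  There exist a positional strategy $\rho$ and an integer $T \geq 1$ such that, under $\prob^\rho_\nu$, the following both hold with probability at least $\reach_{D'}(\nu, g) - \eta$:
  \begin{enumerate}
    \item\label{it:before} the prefix $X_0 \cdots X_T$ lies in $D'$, and visits both $g$ and $H$;
    \item\label{it:after} the suffix $X_T X_{T+1} \cdots$ reaches $g$ within $D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may assume $\eta < 1$.
  Let $\alpha = \reach_{D'}(\nu, g)$ and $\beta = \eta/6$.
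  By \Cref{thm:positional}, some positional $p$ reaches $g$ within $D'$ from $\nu$ with probability at least $\alpha - \beta/2$.
  Hence, there are a finite set $K \subseteq D'$ containing $g$ and an integer $M$ such that, with probability at least $\alpha - \beta$, the strategy $p$ reaches $g$ within $K$ in at most $M$ rounds.

  \subp{The parameters}
  Let $m = |K|$, let $J = \lceil \beta^{-2} \rceil$, and let $\Gamma = 6J/\beta + M$.
  Choose a positive $\gamma \leq 1/(2m)$ with $\Gamma (m+1) \gamma < \beta$.
  Only now do we apply \Cref{lm:selection}, which gives $\rho$, $R$, and $\theta$.
  From here on, all probabilities refer to $\rho$.

  Let $b = \lceil 2/(\beta\theta) \rceil \leq 3/(\beta\theta)$.
  We have $2bJ + M \leq \Gamma/\theta$, and therefore:
  \begin{equation}\label{eq:budget}
    (2bJ + M) \cdot \fail(\rho) \leq \Gamma (m+1) \gamma < \beta.
  \end{equation}
  A \emph{block} is a group of $2b$ consecutive trials.
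  Let $W$ be the total length of the first block.
  By \eqref{eq:budget}, we have $\prob(W = \infty) < \beta$.
  There is thus a least integer $t \geq 1$ with $\prob(W \leq t) \geq 1 - \beta$.
  By minimality, we have both:
  \begin{equation}\label{eq:quantile}
    \prob(W \leq t) \geq 1 - \beta
    \qquad \text{and} \qquad
    \prob(W \geq t) > \beta.
  \end{equation}
  We set $T = M + t$.
  The first inequality will show that late plays arrive in time, and the second that early plays survive.

  \begin{claim}\label{clm:late}
    From every $r \in R$, with probability at least $1 - 3\beta$, the play reaches $g$ within $D$ and visits $H$, both in at most $t$ rounds.
  \end{claim}

  \begin{claimproof}
    Let $B$ be the event in the claim, and consider a play started from $g$.
    The probability that none of the first $b$ trials is a cycle visiting $r$ is at most $(1 - \theta/2)^b \leq e^{-1/\beta} \leq \beta$.
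    The same bound holds for the next $b$ trials and the set $H$.
    By \eqref{eq:quantile}, with probability at least $1 - 3\beta$, the first block thus consists of cycles of total length at most $t$, visits $r$ in its first half, and visits $H$ in its second half.
    In that case, the suffix that starts at the first visit to $r$ lies in $B$.
    The strong Markov property gives
    $1 - 3\beta \leq \prob_g(r \text{ is visited}) \cdot \prob_r(B) \leq \prob_r(B)$.
  \end{claimproof}

  \begin{claim}\label{clm:early}
    From $g$, with probability at least $1 - 2\beta$, the play begins with a sequence of cycles of total length at least $T$.
  \end{claim}

  \begin{claimproof}
    Consider the first $J$ blocks and the $M$ trials that follow them.
    By \eqref{eq:budget}, they contain a failure with probability less than $\beta$.
    The blocks are independent, so by \eqref{eq:quantile}, they are all shorter than $t$ with probability at most $(1-\beta)^J \leq e^{-1/\beta} \leq \beta$.
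    If neither happens, these trials are cycles of total length at least $t + M$.
  \end{claimproof}

  \subp{Conclusion}
  The strategies $\rho$ and $p$ agree on $K \setminus R$, and $g \in R$.
  From $\nu$, the strategy $\rho$ therefore reaches $R$ within $K$ in at most $M$ rounds with probability at least $\alpha - \beta$.
  We apply the strong Markov property twice, with \Cref{clm:late} at the first visit to $R$, and with \Cref{clm:early} at the first visit to $g$.
  By a union bound, with probability at least $\alpha - 6\beta$, the play reaches $g$ within $D'$ and visits $H$ by round $T$, and follows cycles in $D$ for at least $T$ rounds after its first visit to $g$.
  Such a play satisfies both items.
\end{proof}

\subsection{Chaining the phases}

Item~\ref{it:after} above ensures that, at the deadline, the gambler is able to begin a new phase.

\begin{lemma}\label{lm:chain}
  Let $D_0 \supseteq D_1 \supseteq \cdots$ be sets of states.
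  For each $k \geq 1$, let $(g_k, D_k, H_k)$ be renewable, with $g_k \to_{D_k} g_{k+1}$.
  For all $\nu \in \Dist(S)$ and $\epsilon > 0$, there exist a pure Markov strategy and rounds $0 = T_0 < T_1 < \cdots$ such that the following holds from $\nu$ with probability at least $\reach_{D_0}(\nu, g_1) - \epsilon$:
  for every $k \geq 1$, the segment $X_{T_{k-1}} \cdots X_{T_k}$ lies in $D_{k-1}$ and visits both $g_k$ and $H_k$.
\end{lemma}

\begin{proof}
  We define the strategy phase by phase.
  Let $\Omega_k$ be the event that the first $k$ segments are as required, and let:
  \[
    z_k = \expec\bigl(\mathbf{1}_{\Omega_k} \cdot \reach_{D_k}(X_{T_k}, g_{k+1})\bigr).
  \]
  In particular, we have $z_0 = \reach_{D_0}(\nu, g_1)$.

  Assume that the strategy is defined before round $T_{k-1}$.
  Let $\nu_k$ be the law of $X_{T_{k-1}}$ conditional on $\Omega_{k-1}$, or any distribution if that event has probability $0$.
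  Apply \Cref{lm:deadline} to $(g_k, D_k, H_k)$, with the set $D' = D_{k-1}$, the distribution $\nu_k$, and $\eta = \epsilon 2^{-k}$.
  This gives $\rho$ and $T$.
  We set $T_k = T_{k-1} + T$, and follow $\rho$ at the rounds $T_{k-1}, \dots, T_k - 1$.

  Conditional on the first $T$ rounds, Item~\ref{it:after} of that lemma has probability at most $\reach_{D_k}(X_T, g_k)$, which is at most $\reach_{D_k}(X_T, g_{k+1})$ because $g_k \to_{D_k} g_{k+1}$.
  Hence:
  \[
    z_k \geq \prob(\Omega_{k-1}) \cdot \bigl(\reach_{D_{k-1}}(\nu_k, g_k) - \epsilon 2^{-k}\bigr) \geq z_{k-1} - \epsilon 2^{-k}.
  \]
  We obtain $\prob(\Omega_k) \geq z_k \geq z_0 - \epsilon$ for every $k$.
  The events $\Omega_k$ decrease, so their intersection satisfies the same bound.
\end{proof}

\begin{theorem}\label{thm:single}
  Consider the B\"uchi objective with a single goal state $g$.
  For all $\nu \in \Dist(S)$ and $\epsilon > 0$, some pure Markov strategy is $\epsilon$-optimal from $\nu$.
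\end{theorem}

\begin{proof}
  If $g \to_S g$ fails, then by \Cref{lm:zeroone} the objective has probability $0$ under all strategies.
  Otherwise, the triple $(g, S, \{g\})$ is renewable by \Cref{lm:renewable}.
  Use it for every $k$ in \Cref{lm:chain}.
  The resulting strategy visits $g$ infinitely often with probability at least $\reach_S(\nu, g) - \epsilon$, and the value is at most $\reach_S(\nu, g)$.
\end{proof}

\section{Limit Payoffs}\label{sec:limit}

For a play $\pi$, let $\Inf(\pi)$ be the set of states that it visits infinitely often.
Its \emph{limit set} $\Lim(\pi)$ is $\Inf(\pi) \cup \{\infty\}$ if $\pi$ visits infinitely many distinct states, and $\Inf(\pi)$ otherwise.
This is the set of cluster points of $\pi$ in the one-point compactification of $S$.
The transient plays are those with limit set $\{\infty\}$.

\begin{definition}[Limit payoff]
  A \emph{limit payoff} is a payoff $\mu$ such that $\mu(\pi)$ depends only on $\Lim(\pi)$.
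\end{definition}

We first show that a Markov strategy can produce any one limit set that arbitrary strategies produce.
We then separate finitely many such sets, so that they can be pursued simultaneously.

\subsection{Sustainable sets}

Given $C \subseteq D \subseteq S$, a play \emph{makes a trip from $C$ within $D$} if there are rounds $i < j$ with $X_i \notin C$, $X_j \in C$, and $X_0, \dots, X_j \in D$.
The trip ends at the least such $j$.

Let $L$ be the limit set of a non-transient play, let $C = L \cap S$, and let $C \subseteq U \subseteq S$.
If $\infty \notin L$, then $C$ is finite, and we call $C$ the only \emph{neighbourhood} of $L$ in $U$.
If $\infty \in L$, the \emph{neighbourhoods} of $L$ in $U$ are the sets $U \setminus F$, where $F$ is finite and disjoint from $C$.

\begin{definition}[Sustainable set]
  The set $L$ is \emph{sustainable} in $U$ if each of its neighbourhoods $D$ in $U$ satisfies the following:
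  \begin{description}
    \item[(S1)] $s \to_D t$ for all $s, t \in C$;
    \item[(S2)] if $C$ is finite and $\infty \in L$, then making a trip from $C$ within $D$ has value $1$ at every state of $C$.
  \end{description}
\end{definition}

\begin{lemma}\label{lm:sustainable}
  Fix $U \subseteq S$.
  Under every strategy, almost every non-transient play that eventually stays in $U$ has a limit set that is sustainable in $U$.
\end{lemma}

\begin{proof}
  Every neighbourhood is finite or cofinite in $U$, and (S2) concerns only finite sets $C$.
  As $L$ varies, (S1) and (S2) thus involve countably many events, and almost every play satisfies \Cref{lm:zeroone} for all of them.

  Take such a play, non-transient and eventually in $U$, with limit set $L$.
  It eventually stays in each neighbourhood of $L$, and it visits each state of $C$ infinitely often.
  If $C$ is finite and $\infty \in L$, it also leaves $C$ infinitely often.
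  Each event in (S1) and (S2) therefore contains all but finitely many of its suffixes, and so has value $1$ on $C$.
\end{proof}

Condition (S2) also provides renewable triples.

\begin{lemma}\label{lm:trips}
  Let $C \subseteq D$ be finite and nonempty.
  If making a trip from $C$ within $D$ has value $1$ at every state of $C$, then $(g, D, S \setminus C)$ is renewable for some $g \in C$.
\end{lemma}

\begin{proof}
  Let $k \geq 1$ and $\kappa = 1/(4k)$.
  We build a positional strategy $q$ by using \Cref{thm:positional} twice.
  Outside $C$, let $q$ be $\kappa$-optimal from every state for reaching $C$ within $D$, and let $y(t)$ be its probability of success from $t \notin C$.
  Now replace every $t \notin C$ by a lottery that leads to a winning sink with probability $y(t)$, and to a losing sink otherwise.
  In the resulting MDP, reaching the winning sink has value at least $1 - \kappa$ on $C$.
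  On $C$, let $q$ be $\kappa$-optimal from every state for that objective.

  In the original MDP, the strategy $q$ makes a trip with probability at least $1 - 2\kappa$ from every state of $C$.
  Started in $C$, it thus makes $k$ consecutive trips with probability at least $1/2$.

  Assume that no $g \in C$ gives a renewable triple.
  Since $C$ is finite, there is a $\kappa_0 > 0$, independent of $k$, such that $\fail(q) \geq \kappa_0 \cdot \hit_q(S \setminus C)$ for the cycles at each $g \in C$.
  Consider the trials at $g$ from the first visit to $g$.
  Let $N_g$ count those that precede the first failure and visit $S \setminus C$, with $N_g = 0$ if $g$ is never visited.
  If $\hit_q(S \setminus C) = 0$, then $\expec(N_g) = 0$.
  Otherwise, we have $\expec(N_g) \leq \hit_q(S \setminus C)/\fail(q) \leq 1/\kappa_0$.

  Suppose that the play makes $k$ consecutive trips, and that $j$ of them leave $C$ from the state $g$.
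  Each of these departures, except possibly the last one, starts a cycle counted by $N_g$.
  Hence $N_g \geq j - 1$, and $\sum_{g \in C} N_g \geq k - |C|$.
  Taking expectations gives $(k - |C|)/2 \leq |C|/\kappa_0$, which is false for large $k$.
\end{proof}

\begin{lemma}\label{lm:realise}
  Let $L$ be sustainable in $U$, and let $C = L \cap S$.
  For all $\nu \in \Dist(S)$ and $\epsilon > 0$, there is a pure Markov strategy under which, with probability at least $\reach_U(\nu, C) - \epsilon$, the play stays in $U$ forever and has limit set $L$.
\end{lemma}

\begin{proof}
  Let $D_0 = U$, and let $D_1 \supseteq D_2 \supseteq \cdots$ be neighbourhoods of $L$ in $U$ with intersection $C$.
  Choose states $g_k \in C$ so that each state of $C$ occurs at infinitely many odd indices, and set $H_k = \{g_k\}$.
  The triples $(g_k, D_k, H_k)$ are renewable by (S1) and \Cref{lm:renewable}.
  If $C$ is finite and $\infty \in L$, then for each even $k$, we instead set $H_k = S \setminus C$ and take $g_k$ from \Cref{lm:trips}, which applies to $D_k$ by (S2).

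  By (S1), we have $g_k \to_{D_k} g_{k+1}$ and $\reach_U(\nu, g_1) = \reach_U(\nu, C)$.
  Apply \Cref{lm:chain}, and consider a play whose segments are all as described there.
  It stays in $U$, visits each state of $C$ infinitely often, and eventually stays in each $D_k$.
  Its set $\Inf$ is therefore $C$.

  If $\infty \notin L$, the play eventually stays in the finite set $D_1 = C$.
  If $C$ is infinite, it visits infinitely many states.
  In the remaining case, it visits $S \setminus C$ infinitely often, but each state of that set finitely often, so again it visits infinitely many states.
  In all cases, its limit set is $L$.
\end{proof}

\subsection{Separating the long-run behaviours}

We write $s \sim t$ if $\reach_S(s, t) = \reach_S(t, s) = 1$.
This is an equivalence relation, and we simply speak of its \emph{classes}.
The gambler can move between the states of a class while keeping excessive functions almost constant.

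\begin{lemma}\label{lm:excessive}
  Let $w_1, \dots, w_k$ be excessive, let $\gamma > 0$, and let $s \sim g$.
  Then $w_i(s) = w_i(g)$ for all $i$.
  Moreover, we have $\reach_U(s, g) = 1$, where
  $U = \{t \in S \mid |w_i(t) - w_i(g)| < \gamma \text{ for all } i\}$.
\end{lemma}

\begin{proof}
  After rescaling, the functions take their values in $[0,1]$.
  Let $w$ be one of them.
  Fix a strategy that reaches $g$ from $s$ with probability at least $1 - \kappa$, and let $n_g$ be the round of the first visit to $g$.
  The supermartingale $Y_n = w(X_{\min(n, n_g)})$ has a limit $Y$, equal to $w(g)$ when $n_g < \infty$.
  Hence $w(s) \geq \expec(Y) \geq w(g) - \kappa$.
  Since $\kappa > 0$ is arbitrary, and by symmetry, we obtain $w(s) = w(g)$.

  We have $\expec(Y \mid \Fc_n) \leq Y_n$ and $|\expec(Y \mid \Fc_n) - w(g)| \leq \prob(n_g = \infty \mid \Fc_n)$.
  Therefore:
  \[
    |Y_n - w(g)| \leq Y_n - \expec(Y \mid \Fc_n) + \prob(n_g = \infty \mid \Fc_n).
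  \]
  The right-hand side is a non-negative supermartingale whose initial value is at most $2\kappa$.
  By the maximal inequality, it ever reaches $\gamma$ with probability at most $2\kappa/\gamma$.
  A union bound over the $k$ functions gives $\reach_U(s, g) \geq 1 - \kappa - 2k\kappa/\gamma$, and we let $\kappa$ tend to $0$.
\end{proof}

Reachability values will distinguish the classes from each other.
To distinguish them from transient plays, we assume a gap in the payoffs.

\begin{lemma}\label{lm:separate}
  Let $\mu$ be a limit payoff, let $c_0 \in \RR$, and let $\epsilon > 0$.
  Assume that $\mu = c_0$ on transient plays, and $|\mu - c_0| \geq \epsilon$ on all other plays.
  Let $\sigma$ be $(\epsilon^2/2)$-optimal from $\nu$.
  There exist pairwise disjoint sets $U_0, \dots, U_m \subseteq S$, and classes $Q_i \subseteq U_i$ for $1 \leq i \leq m$, such that:
  \begin{enumerate}
    \item\label{it:connected} $\reach_{U_i}(s, t) = 1$ for all $i \geq 1$ and $s, t \in Q_i$;
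    \item\label{it:events} $\prob^\sigma_\nu(\Ec_0 \cup \dots \cup \Ec_m) \geq 1 - 2\epsilon$.
  \end{enumerate}
  Here, $\Ec_0$ is the set of transient plays that eventually stay in $U_0$.
  For $i \geq 1$, $\Ec_i$ is the set of plays $\pi$ that eventually stay in $U_i$ and satisfy $\emptyset \neq \Inf(\pi) \subseteq Q_i$.
\end{lemma}

\begin{proof}
  Let $v = \val_\mu$.
  Call a play \emph{regular} if $\reach_S(X_n, g)$ converges for every $g$, and $v(X_n)$ converges to a limit $V$ with $0 \leq V - \mu < \epsilon/2$.
  By \eqref{eq:V}, the variable $V - \mu$ is almost surely non-negative, and has expectation at most $\epsilon^2/2$.
  By Markov's inequality, the play is regular with probability at least $1 - \epsilon$.

  Let $U_0 = \{s \mid |v(s) - c_0| < \epsilon/2\}$.
  Every regular transient play lies in $\Ec_0$.

  Now take a regular non-transient play, and two states $g, g'$ that it visits infinitely often.
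  Then $\reach_S(g', g) = \lim_n \reach_S(X_n, g) = \reach_S(g, g) = 1$, so its set $\Inf$ lies in a single class.
  By \Cref{lm:excessive}, the function $v$ is constant on that class.
  The constant is $V$, and $|V - c_0| > \epsilon/2$.
  There are countably many classes.
  We can thus choose distinct classes $Q_1, \dots, Q_m$, on which $|v - c_0| > \epsilon/2$, that account for all regular non-transient plays up to probability $\epsilon$.

  Pick $g_i \in Q_i$, and define:
  \[
    \Phi(s) = \bigl(v(s), \reach_S(s, g_1), \dots, \reach_S(s, g_m)\bigr),
    \qquad
    U_i = \{s \mid \|\Phi(s) - \Phi(g_i)\|_\infty < \gamma\}.
  \]
  The points $\Phi(g_i)$ are distinct, since $\Phi(g_i) = \Phi(g_j)$ implies $g_i \sim g_j$.
  For a small enough $\gamma > 0$, the sets $U_1, \dots, U_m$ are therefore pairwise disjoint, and they are disjoint from $U_0$ by the first coordinate.

  The coordinates of $\Phi$ are excessive.
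  By \Cref{lm:excessive}, the mapping $\Phi$ is constant on $Q_i$, and Item~\ref{it:connected} holds.
  Along a regular play with $\emptyset \neq \Inf \subseteq Q_i$, the sequence $\Phi(X_n)$ converges, necessarily to $\Phi(g_i)$.
  That play lies in $\Ec_i$, which proves Item~\ref{it:events}.
\end{proof}

\subsection{The general theorem}

\begin{theorem}\label{thm:limit}
  For every limit payoff, every $\nu \in \Dist(S)$, and every $\epsilon > 0$, some pure Markov strategy is $\epsilon$-optimal from $\nu$.
\end{theorem}

\begin{proof}
  We may assume that the payoff $\mu$ takes its values in $[0,1]$, and that $\epsilon < 1$.
  It is enough to construct a $10\epsilon$-optimal strategy.

  \subp{Creating a gap}
  Let $c_0$ be the payoff of transient plays, or $0$ if $S$ is finite.
  Define $\mu' = c_0 + \epsilon$ on the non-transient plays with $|\mu - c_0| < \epsilon$, and $\mu' = \mu$ elsewhere.
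  This is a limit payoff with values in $[0,2]$, and $\mu \leq \mu' \leq \mu + 2\epsilon$.
  Let $v' = \val_{\mu'}$, and let $\sigma$ be $(\epsilon^2/2)$-optimal for $\mu'$ from $\nu$.
  We apply \Cref{lm:separate} to $\mu'$ and $\sigma$, and discard the indices $i$ with $\prob^\sigma_\nu(\Ec_i) = 0$.

  \subp{One limit set for each region}
  Let $i \geq 1$.
  By \Cref{lm:sustainable}, some play of $\Ec_i$ has a limit set $L_i$ that is sustainable in $U_i$, and a payoff $c_i \geq \expec^\sigma_\nu(\mu' \mid \Ec_i)$ under $\mu'$.
  Let $w_i = \reach_{U_i}(\cdot, Q_i)$.
  By Item~\ref{it:connected} of \Cref{lm:separate}, we also have $w_i = \reach_{U_i}(\cdot, L_i \cap S)$.
  For the index $0$, let $L_0 = \{\infty\}$, and let $w_0$ be the value of being transient and staying in $U_0$ forever.
  Each $w_i$ is zero outside $U_i$.

  Let $w = \sum_i c_i w_i$.
  By \Cref{lm:zeroone}, we have $w_i(X_n) \to 1$ almost surely on $\Ec_i$.
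  Fatou's lemma gives:
  \[
    \liminf_n \expec^\sigma_\nu(w(X_n))
    \geq \sum_i c_i \cdot \prob^\sigma_\nu(\Ec_i)
    \geq \expec^\sigma_\nu(\mu') - 4\epsilon
    > v'(\nu) - 5\epsilon.
  \]
  We fix $N \geq 1$ with $\expec^\sigma_\nu(w(X_N)) \geq v'(\nu) - 5\epsilon$.

  \subp{The strategy}
  During the first $N$ rounds, the gambler maximises the expectation of $w(X_N)$ by backward induction, choosing at each state and round an action within $\epsilon/N$ of the supremum.
  This is a pure Markov strategy, and the resulting law $\nu'$ of $X_N$ satisfies $w(\nu') \geq v'(\nu) - 6\epsilon$.

  For each $i$ with $\nu'(U_i) > 0$, let $\nu_i$ be $\nu'$ conditioned on $U_i$.
  There is a pure Markov strategy $\tau_i$ that, from $\nu_i$, stays in $U_i$ and produces the limit set $L_i$ with probability at least $w_i(\nu_i) - \epsilon$.
  This is \Cref{lm:realise} for $i \geq 1$, and \Cref{thm:positional} for $i = 0$.
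  At round $N + n$, in a state $s \in U_i$, the gambler plays $\tau_i(s, n)$.
  In all remaining states, she plays a fixed action.

  The sets $U_i$ are disjoint, so this defines a pure Markov strategy $\tau$.
  The guarantee of $\tau_i$ concerns plays that never leave $U_i$, and is not affected by the actions chosen elsewhere.
  Since $\mu' \geq 0$ and $c_i \leq 2$, we obtain:
  \[
    \expec^\tau_\nu(\mu')
    \geq \sum_i \nu'(U_i) \cdot c_i \cdot \bigl(w_i(\nu_i) - \epsilon\bigr)
    \geq w(\nu') - 2\epsilon
    \geq v'(\nu) - 8\epsilon.
  \]
  Finally, the inequalities $\mu \leq \mu' \leq \mu + 2\epsilon$ give $\expec^\tau_\nu(\mu) \geq \val_\mu(\nu) - 10\epsilon$.
\end{proof}

For instance, suppose that the states carry finitely many colours, and that at most one colour is carried by infinitely many states.
Then the limit set determines the colours seen infinitely often, so \Cref{thm:limit} applies to every parity or Muller objective over those colours.

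\section{A Dichotomy for Limsup Payoffs}\label{sec:limsup}

A \emph{utility} is a bounded function $u: S \to \RR$, and its \emph{limsup payoff} is $\mu = \limsup_n u(X_n)$.
We say that $u$ \emph{converges at infinity} if there is a number $u(\infty)$ such that, for every $\kappa > 0$, only finitely many states satisfy $|u(s) - u(\infty)| \geq \kappa$.
In that case, the function $u$ is continuous on the one-point compactification of $S$.
Hence $\mu(\pi) = \max_{x \in \Lim(\pi)} u(x)$, and $\mu$ is a limit payoff.

The strategy of \Cref{thm:limit} depends on the initial distribution.
For limsup payoffs, this can be avoided.
A Markov strategy $\tau$ is \emph{uniformly $\epsilon$-optimal} if, for every $n_0 \in \NN$, the strategy $(s, n) \mapsto \tau(s, n_0 + n)$ is $\epsilon$-optimal from every state.

\subsection{Phases that are safe from every state}

Let $u: S \to [0,1]$ converge at infinity, and let $v = \val_\mu$.
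The \emph{loss} of an action is $\loss(s, a) = v(s) - v(\delta(s,a)) \geq 0$.
Every state has actions of arbitrarily small loss.
The \emph{deficit} of a segment $s_0 \cdots s_T$ is the positive part of $v(s_T) - \max_{n \leq T} u(s_n)$, and lies in $[0,1]$.

In the spirit of Ornstein's construction~\cite{Orn69}, we keep a given strategy where it performs well, and replace it elsewhere.

\begin{lemma}\label{lm:safe}
  Let $F \subseteq S$ be finite and nonempty, and let $0 < \eta \leq 1$.
  There exist an integer $T \geq 1$ and a pure Markov strategy $\tau$ such that:
  \begin{enumerate}
    \item\label{it:deficit} from every $s \in F$ at round $0$, the expected deficit of $X_0 \cdots X_T$ is at most $3\eta$;
    \item\label{it:loss} from every $s \in S$ at every round $n \leq T$, we have $\expec(v(X_T)) \geq v(s) - 2\eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Apply \Cref{thm:limit} to the uniform distribution on $F$, with error $\eta^2/|F|$.
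  This gives a pure Markov strategy $\tau'$ that is $\eta^2$-optimal from each state of $F$.
  As $T$ grows, the deficit of $X_0 \cdots X_T$ converges almost surely to the positive part of $V - \sup_n u(X_n)$.
  By \eqref{eq:V}, this limit is at most $V - \mu$, and has expectation at most $\eta^2$ from each state of $F$.
  By bounded convergence, we can fix $T \geq 1$ such that the expected deficit under $\tau'$ is at most $2\eta^2$ from each state of $F$.

  For $n \leq T$, let $\lambda'(s, n) = v(s) - \expec(v(X_T)) \geq 0$, where the play starts in $s$ at round $n$ and follows $\tau'$.
  For $n < T$ and $a = \tau'(s, n)$, we have:
  \begin{equation}\label{eq:lambda}
    \lambda'(s, n) = \loss(s, a) + \sum_{t \in S} \delta(s,a)(t) \cdot \lambda'(t, n+1).
  \end{equation}
  Call a pair $(s, n)$ \emph{bad} if $n < T$ and $\lambda'(s, n) > \eta$.
  The strategy $\tau$ plays an action of loss at most $\eta/T$ at bad pairs, and follows $\tau'$ elsewhere.

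  \subp{Item~\ref{it:deficit}}
  From $s \in F$ under $\tau'$, we have $\expec(v(X_T)) \geq \expec(\mu) \geq v(s) - \eta^2$, so $\lambda'(s, 0) \leq \eta^2$.
  By \eqref{eq:lambda}, the sequence $\lambda'(X_n, n)$ is a non-negative supermartingale.
  By the maximal inequality, a bad pair is met with probability at most $\eta$.
  The two strategies agree until then, so the expected deficit under $\tau$ is at most $2\eta^2 + \eta \leq 3\eta$.

  \subp{Item~\ref{it:loss}}
  Define $\lambda$ from $\tau$ as we defined $\lambda'$ from $\tau'$.
  It satisfies the analogue of \eqref{eq:lambda}.
  We prove by backward induction on $n$ that:
  \[
    \lambda(s, n) \leq \min\bigl(\lambda'(s, n), \eta\bigr) + (T - n)\eta/T.
  \]
  Both sides are $0$ at $n = T$.
  At a bad pair, the minimum is $\eta$, and the induction hypothesis gives $\lambda(s, n) \leq \eta/T + \eta + (T - n - 1)\eta/T$.
  At any other pair, the minimum is $\lambda'(s, n)$, and the two strategies play the same action.
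  The induction hypothesis and \eqref{eq:lambda} then give $\lambda(s, n) \leq \lambda'(s, n) + (T - n - 1)\eta/T$.
  This completes the induction, and so $\lambda \leq 2\eta$ everywhere.
\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{thm:limsup}
  Let $u$ be a utility on a countable set $S$.
  For its limsup payoff, the following are equivalent:
  \begin{enumerate}
    \item\label{it:conv} $u$ converges at infinity;
    \item\label{it:unif} every MDP with state space $S$ has, for every $\epsilon > 0$, a uniformly $\epsilon$-optimal pure Markov strategy;
    \item\label{it:weak} every MDP with state space $S$ has, for every $\epsilon > 0$ and every initial state, an $\epsilon$-optimal Markov strategy.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly, \ref{it:unif} implies \ref{it:weak}.

  \subp{\ref{it:conv} implies \ref{it:unif}}
  We may assume that $u$ takes its values in $[0,1]$, and that $\epsilon < 1$.
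  Let $s_1, s_2, \dots$ list all the states, possibly with repetitions.
  Let $\eta_k = \epsilon 2^{-k-1}$ and $T_0 = 0$.

  Assume that the strategy is defined before round $T_{k-1}$.
  Choose a finite set $F_k$ that contains $X_{T_{k-1}}$ with probability at least $1 - \eta_k$, whenever the play starts in one of $s_1, \dots, s_k$ at a round $n \leq T_{k-1}$.
  This is possible because there are finitely many such starting points.
  Apply \Cref{lm:safe} to $F_k$ and $\eta_k$.
  Phase $k$ follows the resulting strategy for $T$ rounds, with its clock started at $T_{k-1}$, and we set $T_k = T_{k-1} + T$.

  Now start from any state $s$ at any round.
  Item~\ref{it:loss} of the lemma gives $\expec(v(X_{T_k})) \geq v(s) - \sum_{j \geq 1} 2\eta_j = v(s) - \epsilon$ for all large $k$.
  Hence $\expec(V) \geq v(s) - \epsilon$.
  For all large $k$, Item~\ref{it:deficit} and the choice of $F_k$ bound the expected deficit of $X_{T_{k-1}} \cdots X_{T_k}$ by $4\eta_k$.
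  These bounds are summable, so the deficits tend to $0$ almost surely.
  Therefore $\limsup_n u(X_n) \geq V$ almost surely, and the expected payoff is at least $v(s) - \epsilon$.

  \subp{\ref{it:weak} implies \ref{it:conv}}
  Assume that $u$ does not converge at infinity.
  Since $u$ is bounded, there are disjoint infinite sets $S_-, S_+ \subseteq S$ on which $u$ converges at infinity to limits $\ell_-$ and $\ell_+$, with $\ell_- < \ell_+$.

  Take the MDP $(S', A, \delta')$, the goal set $G$, and the state $s_0$ of \Cref{thm:counter}.
  Choose an injection $\iota: S' \times \NN \to S$ that maps $G \times \NN$ into $S_+$, and all other pairs into $S_-$.
  We define an MDP on $S$ by $\delta(\iota(s,n), a)(\iota(t, n+1)) = \delta'(s, a)(t)$, and make the states outside the image of $\iota$ absorbing.

  From $\iota(s_0, 0)$, no state is visited twice.
  The payoff is thus $\ell_+$ if the corresponding play in $S'$ visits $G$ infinitely often, and $\ell_-$ otherwise.
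  The state at round $n$ has the form $\iota(s, n)$, so the strategies of the two MDPs correspond to each other, and so do their Markov strategies.
  The value is therefore $\ell_+$, while every Markov strategy obtains $\ell_-$.
\end{proof}

The B\"uchi objective with goal set $G$ is the limsup payoff of the indicator function of $G$.
That function converges at infinity exactly when $G$ or $S \setminus G$ is finite.

\begin{corollary}\label{cor:buchi}
  Let $S$ be countable, and consider the B\"uchi objective with goal set $G \subseteq S$.
  If $G$ is finite or cofinite, then every MDP on $S$ has, for every $\epsilon > 0$, a uniformly $\epsilon$-optimal pure Markov strategy.
  Otherwise, some MDP on $S$ has a state of value $1$ from which every Markov strategy wins with probability $0$.
\end{corollary}

\end{document}
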